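\documentclass[runningheads]{llncs}
\usepackage{amsmath, amssymb}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sm}{\setminus}

\begin{document}
\title{Treewidth computation and expanding separators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Say that a vertex set $B$ of a graph is expanding if every small nonempty set $P$ of neighbors of $B$ has more than $|P|$ neighbors outside the closed neighborhood of $B$. We prove that an $n$-vertex graph has at most $\rho^{n+f+o(n)}$ connected expanding sets with $f$ neighbors, where $\rho<1.3248$ is the real root of $t^3=t+1$. We also show that a suitably chosen central bag of an optimal tree decomposition is either easy to enumerate or can be described with the help of an expanding set. This leads to deterministic algorithms that compute the treewidth of an $n$-vertex graph
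\begin{itemize}
\item in time $\cO(1.6625^n)$ and exponential space;
\item in time $\cO(2.5616^n)$ and polynomial space.
\end{itemize}
The best previous bounds were $\cO(1.7347^n)$ and $\cO(2.6151^n)$, respectively.
\end{abstract}

\section{Introduction}
Many exact algorithms for hard problems list all objects of some kind and then run dynamic programming over the list. The running time is then governed by an extremal question: how long can the list be? One way to speed up such an algorithm is to answer this question more precisely. Another is to show that most of the list is not needed. In this paper we take the second route for the problem of computing treewidth.

Our starting point is a lemma of Fomin and Villanger \cite{FV12}, related to the set-pair inequality of Bollob\'as \cite{Bollobas65}. It says that a vertex lies in at most $\binom{b+f}{b}$ connected sets that have $b+1$ vertices and $f$ neighbors. We prove a companion to this lemma for sets whose neighborhood satisfies a strict Hall condition towards the rest of the graph. An $n$-vertex graph has at most $\rho^{n+f+o(n)}$ such sets, where $\rho<1.3248$. For example, when $b=f=n/3$, the first bound is about $1.587^n$ and the second is about $1.455^n$.

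Treewidth, introduced by Robertson and Seymour \cite{RS86}, is NP-hard to compute \cite{ACP87}. Whether it is at most $k$ can be decided in linear time for fixed $k$ \cite{Bodlaender96}, and in time $2^{\cO(k^2)}n^{\cO(1)}$ in general \cite{KL23}. In terms of $n$ alone, the fastest known algorithms list all potential maximal cliques and apply the dynamic programming of Bouchitt\'e and Todinca \cite{BT01}. This gave the running times $\cO(1.9601^n)$ \cite{FKT04}, $\cO(1.8899^n)$ \cite{FKTV08}, $\cO(1.7549^n)$ \cite{FV12}, and finally $\cO(1.7347^n)$ \cite{FV10,FTV15}. The last bound dates from 2010 and is still quoted as the record in 2026 \cite{KKT26}. For polynomial space, the $\cO(2.9512^n)$ algorithm of Bodlaender et al.\ \cite{BFKKT12} was improved to $\cO(2.6151^n)$ in \cite{FV12}, and we know of no later improvement.

\medskip\noindent\textbf{Our results.}
Let $\varphi$ be the golden ratio. We compute treewidth in time
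\[
(\varphi\rho)^{2n/3+o(n)}=\cO(1.6625^n),
\]
and, with polynomial space, in time $\cO(2.5616^n)$. Both algorithms are deterministic and produce an optimal tree decomposition.

The first algorithm solves all subproblems that lie on the smaller side of their separator in time $\varphi^{n+o(n)}$. It then remains to find one central bag. The expensive case is a bag that splits the graph into three parts of similar size. We show that if the separator between two of the parts violates the strict Hall condition, then it can be shifted without increasing the width. An extremal bag admits no such shift, so the new lemma applies to it. We do not improve the known bounds on the number of minimal separators or of potential maximal cliques, and we make no claim about other problems, such as minimum fill-in, that are solved by listing them.

Several ingredients come from earlier work. Dynamic programming over connected sets and elimination orderings goes back to \cite{ACP87,BFKKT12}. Isolating the case of three parts and enumerating it in two stages follows \cite{FV10}. Shifting a separator along a matching is a special case of shifting it along disjoint paths, as in Bellenbaum and Diestel \cite{BD02} and the pulling lemma of Korhonen and Lokshtanov \cite{KL23}. Similar exchange arguments are used in exact algorithms for pathwidth \cite{KKKTT16}. Counting by means of disjoint random events is the usual way to prove set-pair inequalities \cite{Jukna01}. What is new is the bound on expanding sets and the structure theorem that makes it applicable to treewidth.

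Section~\ref{sec:prelim} collects definitions and known facts. The combinatorial lemma is proved in Section~\ref{sec:lemma}, and the structure theorem in Section~\ref{sec:structure}. Sections~\ref{sec:exp} and~\ref{sec:poly} contain the two algorithms.

\section{Preliminaries}\label{sec:prelim}
Throughout, $G=(V,E)$ is a simple graph on $n\geq 2$ vertices. We assume that $G$ is connected, since its components can be treated separately. For $X\subseteq V$, the set $N(X)$ consists of the vertices outside $X$ that have a neighbor in $X$, and $N[X]=X\cup N(X)$. Neighborhoods in another graph $H$ carry the subscript $H$. The \emph{components of $X$} are the vertex sets of the connected components of the subgraph induced by $X$. We put
\[
\delta=\lceil\sqrt n\,\rceil,\qquad r=\lceil 2\delta\ln n\rceil ,
\]
so that $2\le\delta\le r$ and $n/\delta\leq\delta$. Every $o(n)$ below is $\cO(\sqrt n\log^2 n)$.

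We write $\varphi=(1+\sqrt5)/2$, and $\rho=1.32471\ldots$ for the real root of $t^3=t+1$. Then $\rho<\varphi<\rho^2$. Since $t^5-t^4-1=(t^3-t-1)(t^2-t+1)$, we have
\begin{equation}\label{eq:rho}
\rho^{-2}+\rho^{-3}=1\qquad\text{and}\qquad \rho^{-1}+\rho^{-5}=1 .
\end{equation}

\medskip\noindent\textbf{Listing sets with few components.}
Let $H$ be a graph with at most $n$ vertices, given in a fixed order, and let $Z\subseteq V(H)$. The \emph{search tree} of $(H,Z)$ has nodes $(B,S)$ with $S\subseteq N_H(B)$. Its root is $(Z,\emptyset)$. A node with $S=N_H(B)$ is a leaf. Any other node \emph{branches on} the first vertex $v$ of $N_H(B)\sm S$, and its children are $(B\cup\{v\},S)$ and $(B,S\cup\{v\})$. The depth of the tree is at most $n$.

Suppose that $Y\supseteq Z$ and that every component of $Y$ meets $Z$. Then $(Y,N_H(Y))$ is a leaf: we reach it by putting $v$ into $B$ exactly when $v\in Y$. At most $\binom{b+f}{b}$ nodes have $|B\sm Z|=b$ and $|S|=f$, because a node is determined by its sequence of binary choices. Trying all $2^{o(n)}$ sets $Z$ of size at most $r$, and abandoning a branch once $B$ or $S$ is too large, gives the following form of the lemma of Fomin and Villanger.

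\begin{proposition}[\cite{FV12}]\label{pr:FV}
For integers $y,f\geq0$, the sets $Y\subseteq V$ with at most $r$ components, $|Y|\le y$, and $|N(Y)|\le f$ can be listed in time $\binom{y+f}{y}2^{o(n)}$ and polynomial space.
\end{proposition}

By the binomial theorem,
\begin{equation}\label{eq:binom}
\binom{y+f}{y}\le p^{-y}(1-p)^{-f}\qquad\text{for every } 0<p<1 .
\end{equation}
For $p=\varphi^{-2}$ the right-hand side is $\varphi^{2y+f}$.

We also use the Erd\H os--P\'osa theorem.

\begin{proposition}[\cite{EP65}]\label{pr:EP}
If a graph has at most $\nu$ pairwise vertex-disjoint cycles, then some set of $\cO(\nu\log(\nu+1))$ vertices meets all its cycles.
\end{proposition}

\medskip\noindent\textbf{Treewidth and feasible sets.}
A \emph{tree decomposition} of $G$ assigns a \emph{bag} $\chi_t\subseteq V$ to each node $t$ of a tree so that every edge of $G$ lies in a bag, and the nodes whose bags contain a given vertex form a nonempty subtree. Its \emph{width} is $\max_t|\chi_t|-1$. The \emph{treewidth} $tw(G)$ is the least width of a tree decomposition of $G$.

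Fix an integer $k\geq 0$. A \emph{$k$-ordering} of $X\subseteq V$ is a linear ordering of $X$ in which every component $K$ of every initial segment satisfies $|N(K)|\le k$. The set $X$ is \emph{feasible} if it has a $k$-ordering. The next proposition is the standard description of treewidth by elimination orderings.

\begin{proposition}[see \cite{BFKKT12}]\label{pr:elim}
We have $tw(G)\le k$ if and only if $V$ is feasible, and a $k$-ordering of $V$ yields a tree decomposition of width at most $k$ in polynomial time. If $\Omega$ is a bag of a tree decomposition of width at most $k$, then $V\sm\Omega$ is feasible.
\end{proposition}

For the last assertion, root the decomposition at $\Omega$ and order the vertices by non-increasing depth of their highest bag. Guessing the first half of an ordering and recursing on both halves gives the following.

\begin{proposition}[\cite{BFKKT12}]\label{pr:four}
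In time $4^{|X|}n^{\cO(1)}$ and polynomial space one can decide whether a set $X$ is feasible and, if it is, find a $k$-ordering of $X$.
\end{proposition}

\begin{lemma}\label{le:basic}
\begin{itemize}
\item[$(a)$] A set is feasible if and only if all its components are feasible.
\item[$(b)$] A nonempty connected set $K$ is feasible if and only if $|N(K)|\le k$ and $K\sm\{v\}$ is feasible for some $v\in K$.
\item[$(c)$] If $Z$ is feasible, $Z\subseteq Y$, and $|N[Y]\sm Z|\le k+1$, then $Y$ is feasible.
\end{itemize}
\end{lemma}
\begin{proof}
For $(a)$, restrict or concatenate orderings. For $(b)$, consider the last vertex of an ordering. For $(c)$, append the vertices of $Y\sm Z$ to a $k$-ordering of $Z$ in any order. When $v$ is appended, the only new component is the one containing $v$. Its neighbors lie in $N[Y]\sm(Z\cup\{v\})$, a set of size at most $k$.
\qed\end{proof}

\section{Combinatorial Lemma}\label{sec:lemma}
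\begin{definition}
Let $S$ and $R$ be disjoint vertex sets of a graph $H$. We say that $S$ \emph{expands into} $R$ if $|N_H(P)\cap R|>|P|$ for every nonempty $P\subseteq S$ with $|P|\le\delta$. A set $B$ is \emph{expanding} in $H$ if $N_H(B)$ expands into $V(H)\sm N_H[B]$.
\end{definition}

If $S$ expands into $R$, then this remains true when $S$ is made smaller or $R$ is made larger.

\begin{lemma}[Main Lemma]\label{le:main}
Let $H$ be a graph on $m\le n$ vertices and let $f\geq 0$. There are at most $\rho^{m+f}2^{o(n)}$ sets $B$ such that
\begin{itemize}
\item[$(i)$] $B$ has at most $r$ components,
\item[$(ii)$] $B$ is expanding in $H$, and
\item[$(iii)$] $|N_H(B)|\le f$.
\end{itemize}
\end{lemma}

The proof rests on an estimate for random hitting sets. For families of pairs, this is a lower bound on the independence polynomial of a forest. Bounds of this kind for general graphs are given in \cite{SSSZ19}. We need a version that also allows triples.

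\begin{lemma}\label{le:hit}
Let $\cF$ be a finite family of pairs and triples, with repetitions allowed, on a finite set $R$. Suppose that every pair is labeled \emph{thin} or \emph{thick}, and that the thin pairs are distinct and form a forest. Give weight $2$ to every thick pair and weight $1$ to every other member, and let $w(\cF)$ be the total weight. Let $D$ contain each element of $R$ independently with probability $\rho^{-5}$. Then $D$ meets every member of $\cF$ with probability at least $\rho^{-|R|-w(\cF)}$.
\end{lemma}
\begin{proof}
Let $\pi$ be the probability in question and let $\mu=|R|+w(\cF)$. We use induction on $|R|$; the case $R=\emptyset$ is trivial. By (\ref{eq:rho}), an element stays outside $D$ with probability $\rho^{-1}$. For $u\in R$, let
\begin{itemize}
\item $d(u)$ be the total weight of the members containing $u$,
\item $F(u)$ be the set of elements $y$ such that $\{u,y\}\in\cF$,
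\item $g(u)$ be the total weight of the members meeting $F(u)$, and
\item $t(u)$ be the number of triples that contain $u$ and avoid $F(u)$.
\end{itemize}

If $u\in D$, we delete $u$ and all members containing it. This decreases $\mu$ by $1+d(u)$.

The event that $u\notin D$ and $F(u)\subseteq D$ has probability $\rho^{-1-5|F(u)|}$. In this case we delete $u$, the elements of $F(u)$, and all members meeting $F(u)$. We replace each remaining triple $\{u,y,y'\}$ by the thick pair $\{y,y'\}$. This decreases $\mu$ by $1+|F(u)|+g(u)-t(u)$.

In both cases no thin pair is created, and it suffices for $D$ to meet all members of the new family. By induction,
\begin{equation}\label{eq:branch}
\pi\rho^{\mu}\ \geq\ \rho^{d(u)-4}+\rho^{e(u)},\qquad\text{where } e(u)=g(u)-4|F(u)|-t(u).
\end{equation}
Call $u$ \emph{good} if the right-hand side is at least $1$. An element with $d(u)=0$ or $d(u)\geq4$ is good. By (\ref{eq:rho}), an element with $d(u)=1,2,3$ is good as soon as $e(u)\geq-2,-3,-5$, respectively. In particular, $u$ is good whenever $e(u)\geq -1-d(u)$.

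If some element is good, we are done, so assume that none is. Then $1\le d(u)\le3$ for all $u$. Also $F(u)\neq\emptyset$ for all $u$, since otherwise $e(u)=-d(u)$.

Suppose that $F(u)=\{y\}$ for some $u$. Then $g(u)=d(y)$ and $t(u)\le d(u)-1$, so $e(u)\geq d(y)-3-d(u)$. As $u$ is not good, $d(y)=1$. Hence $F(y)=\{u\}$, and the same argument gives $d(u)=1$. Thus $\{u,y\}$ is a thin pair disjoint from all other members. The set $D$ meets it with probability $1-\rho^{-2}=\rho^{-3}$, independently of the rest. Deleting this pair and its two elements decreases $\mu$ by $3$, and the claim follows by induction.

In the remaining case $|F(u)|\geq2$ for all $u$. Since the thin pairs form a forest, some $u$ lies in at most one of them. As $d(u)\le3$, this element lies in one thin pair, in one thick pair, and in no other member. Then $d(u)=3$, $|F(u)|=2$, $t(u)=0$, and $g(u)\geq3$. So $e(u)\geq-5$ and $u$ is good, a contradiction.
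\qed\end{proof}

\begin{proof}[of the Main Lemma]
Fix $Z\subseteq V(H)$ with $|Z|\le r$ and consider the search tree of $(H,Z)$. Call a node $(B,S)$ \emph{alive} if $|S|\le f$ and $S$ expands into $V(H)\sm N_H[B]$. Every set satisfying $(i)$--$(iii)$ appears in an alive leaf for some $Z$. There are $2^{o(n)}$ choices of $Z$ and at most $n+1$ depths. It is therefore enough to show that at most $\rho^{m+f}2^{o(n)}$ nodes of any given depth are alive.

Let $D$ contain each vertex of $H$ independently with probability $\rho^{-5}$. With an alive node $(B,S)$ we associate the event
\[
\mathcal{E}(B,S):\quad D\cap N_H[B]=\emptyset,\ \text{ and every vertex of $S$ has a neighbor in $D$.}
\]
The events of two distinct nodes of the same depth are disjoint. Indeed, let their last common ancestor branch on $v$. One of the two nodes has $v\in B$, and its event says that $v$ has no neighbor in $D$. The other has $v\in S$, and its event says the opposite.

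We now bound the probability of $\mathcal{E}(B,S)$ from below. Put $R=V(H)\sm N_H[B]$. Every $v\in S$ has at least two neighbors in $R$. If it has exactly two, we take them as a thin pair. Otherwise we take any three of them as a triple. This defines a family on $R$ with $|S|$ members.

A cycle of $\ell\le\delta$ thin pairs would give a set $P\subseteq S$ with $|P|=|N_H(P)\cap R|=\ell$, which is impossible. This includes a repeated pair, viewed as a cycle of length $2$. So the thin pairs form a simple graph with at most $n/\delta\le\sqrt n$ disjoint cycles. By Proposition~\ref{pr:EP}, some $U\subseteq R$ of size $\cO(\sqrt n\log n)$ meets all these cycles.

The event $\mathcal{E}(B,S)$ occurs if $D$ avoids $N_H[B]$, contains $U$, and meets all members of the family that avoid $U$. These three conditions are independent. Applying Lemma~\ref{le:hit} on $R\sm U$ to the third one, we obtain
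\[
\Pr[\mathcal{E}(B,S)]\ \geq\ \rho^{-|N_H[B]|}\cdot\rho^{-5|U|}\cdot\rho^{-|R|-|S|}\ \geq\ \rho^{-m-f}\,2^{-o(n)} .
\]
The probabilities of disjoint events sum to at most $1$, and the lemma follows.
\qed\end{proof}

The random set is used only in the analysis, and the sets can be listed deterministically.

\begin{lemma}\label{le:list}
The sets $B$ of the Main Lemma can be listed in time $\rho^{m+f}2^{o(n)}$.
\end{lemma}
\begin{proof}
Whether a node is alive can be tested by brute force in time $n^{\delta+\cO(1)}=2^{o(n)}$. All ancestors of an alive node are alive. For each $Z$, we traverse the search tree, backtrack at every node that is not alive, and output $B$ at every alive leaf. We visit only the root and the children of alive nodes, and the alive nodes were counted in the proof of the Main Lemma.
\qed\end{proof}

\section{Structure of a central bag}\label{sec:structure}
In this section we show that a graph of treewidth at most $k$ has a certificate of one of two types. The first type is listed by Proposition~\ref{pr:FV} alone, and the second with the help of the Main Lemma.

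\subsection{Witnesses}
\begin{definition}
A set $K\subseteq V$ is \emph{light} if $|K|+|N[K]|\le n+1$. A \emph{witness} is a feasible set $X$ such that $|V\sm X|\le k+1$ and all components of $X$ are light. A witness of the largest possible size is \emph{maximum}.
\end{definition}

Every subset of a light set is light. When a witness $X$ is under discussion, we write
\[
x=|X|\qquad\text{and}\qquad\Omega=V\sm X .
\]
A vertex $v\in\Omega$ \emph{sees} a component $K$ of $X$ if $v\in N(K)$. We denote by $\sigma(v)$ the total size of the components seen by $v$.

\begin{lemma}\label{le:witness}
A witness exists if and only if $tw(G)\le k$.
\end{lemma}
\begin{proof}
If $X$ is a witness, then $V$ is feasible by Lemma~\ref{le:basic}$(c)$, and so $tw(G)\le k$.

Conversely, take a tree decomposition of width at most $k$. For adjacent nodes $t$ and $t'$, let $V_{t,t'}$ be the set of vertices that occur only in bags on the $t'$-side of the edge $tt'$. Direct each edge towards the side with the larger such set, breaking ties arbitrarily, and let $t$ be a sink. Every component $K$ of $V\sm\chi_t$ lies in some $V_{t,t'}$, and $N[K]$ avoids $V_{t',t}$. Hence
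\[
|K|\le|V_{t,t'}|\le|V_{t',t}|\le n-|N[K]| ,
\]
so $K$ is light. By Proposition~\ref{pr:elim}, $V\sm\chi_t$ is a witness.
\qed\end{proof}

\begin{lemma}\label{le:majority}
Let $X$ be a maximum witness. Then $\Omega\ne\emptyset$, every $v\in\Omega$ satisfies $\sigma(v)\geq(x+1)/2$, and every component of $X$ has at most $(x+1)/2$ vertices.
\end{lemma}
\begin{proof}
The set $V$ is connected and not light, so $\Omega\neq\emptyset$. Let $v\in\Omega$, and let $K_v$ be the component of $X\cup\{v\}$ containing $v$. The set $X\cup\{v\}$ is feasible by Lemma~\ref{le:basic}$(c)$, and its other components are light. Since $X$ is maximum, $K_v$ is not light. Therefore
\[
n+2\le|K_v|+|N[K_v]|\le(\sigma(v)+1)+(\sigma(v)+n-x),
\]
that is, $\sigma(v)\geq(x+1)/2$.

A component $K$ with $|K|>(x+1)/2$ would thus be seen by every vertex of $\Omega$. Then $|K|+|N[K]|=2|K|+n-x>n+1$, although $K$ is light.
\qed\end{proof}

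\begin{definition}
A witness $X$ is of \emph{type I} if there is a set $Y\subseteq V$ with at most $r$ components such that $|Y|\le x/2+3\delta$ and the symmetric difference of $N(Y)$ and $\Omega$ has at most $3\delta$ vertices.
\end{definition}

A component of a witness is \emph{small} if it has at most $\delta$ vertices, and \emph{large} otherwise. There are at most $n/\delta\le r$ large components.

\begin{lemma}\label{le:gap}
Let $X$ be a maximum witness that is not of type I, and let $T$ be the union of its small components. Then
\begin{itemize}
\item[$(a)$] every component of $X$ has at most $x/2$ vertices;
\item[$(b)$] if $U$ is a union of large components and $|U|\le x/2$, then $|U|+|T|<x/2-\delta$;
\item[$(c)$] every $v\in\Omega$ sees large components of total size more than $x/2$.
\end{itemize}
\end{lemma}
\begin{proof}
By Lemma~\ref{le:majority}, any two vertices of $\Omega$ see a common component. Hence, for $v\in\Omega$, the component $K_v$ of $X\cup\{v\}$ containing $v$ has $N(K_v)=\Omega\sm\{v\}$. If $\sigma(v)\le x/2+2\delta$, then $Y=K_v$ shows that $X$ is of type I. So
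\begin{equation}\label{eq:margin}
\sigma(v)>x/2+2\delta\qquad\text{for all } v\in\Omega .
\end{equation}

We claim that no union of components of $X$ has its size in the interval $J=[x/2-\delta,\,x/2+\delta]$. Suppose that $U$ is such a union. By (\ref{eq:margin}), every $v\in\Omega$ sees components inside $U$ of total size more than $\delta$. Choose $r$ vertices of $U$ uniformly and independently, and let $Y$ be the union of their components. A given $v\in\Omega$ lies outside $N(Y)$ with probability at most $(1-\delta/n)^r\le n^{-2}$. So for some choice we have $N(Y)=\Omega$, and $X$ is of type I. This contradiction proves the claim.

Now $(a)$ follows from the claim and Lemma~\ref{le:majority}. For $(b)$, the claim gives $|U|<x/2-\delta$. Add the small components to $U$ one at a time. The size never lies in $J$, and it cannot jump over $J$, so it stays below $x/2-\delta$. For $(c)$, let $U$ be the union of the large components seen by $v$. If $|U|\le x/2$, then $(b)$ gives $\sigma(v)\le|U|+|T|<x/2$, contrary to (\ref{eq:margin}).
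\qed\end{proof}

\subsection{Shifting separators}
The next lemma says that a feasible set stays feasible when part of its neighborhood is moved inwards along a matching.

\begin{lemma}\label{le:shift}
Let $C$ be feasible, let $P\subseteq V\sm C$, and let $Q=N(P)\cap C$. If $G$ has a perfect matching between $P$ and $Q$, then $C\sm Q$ is feasible.
\end{lemma}
\begin{proof}
Delete $Q$ from a $k$-ordering of $C$. Let $I$ be an initial segment of the old ordering, let $K'$ be a component of $I\sm Q$, and let $K$ be the component of $I$ containing $K'$. No vertex of $K'$ has a neighbor in $P$, and every neighbor of $K'$ inside $K$ belongs to $Q$. Thus
\[
N(K')\subseteq(N(K)\sm P)\cup(K\cap Q).
\]
The matching maps $K\cap Q$ injectively into $N(K)\cap P$. Hence $|N(K')|\le|N(K)|\le k$.
\qed\end{proof}

\begin{definition}\label{de:two}
A witness $X$ is of \emph{type II} if there are pairwise disjoint unions $X_1,X_2,X_3$ of components of $X$, with at most $r$ components altogether, such that
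\begin{itemize}
\item[$(i)$] every vertex of $\Omega$ has neighbors in at least two of $X_1,X_2,X_3$;
\item[$(ii)$] if $\{h,i,j\}=\{1,2,3\}$ and $i<j$, then $S_h=\Omega\sm N(X_h)$ expands into $X_j$;
\item[$(iii)$] no component of $X$ has more than $|X_1|$ vertices.
\end{itemize}
\end{definition}

\begin{theorem}\label{th:structure}
If $tw(G)\le k$, then some maximum witness is of type I or of type II.
\end{theorem}
\begin{proof}
By Lemma~\ref{le:witness}, maximum witnesses exist. Assume that none of them is of type I, so that Lemma~\ref{le:gap} applies to all of them. They all have the same size $x$.

A pair $(X_1,X_2)$ is \emph{admissible} for a maximum witness $X$ if $X_1$ and $X_2$ are disjoint, possibly empty, unions of large components of $X$ and $|X_2|\le|X_1|\le x/2$. Among all maximum witnesses and all their admissible pairs, choose $X$ and $(X_1,X_2)$ so that $(|X_1|,|X_2|)$ is lexicographically largest. Let $X_3$ be the union of the remaining large components of $X$, and let $T$ be the union of the small ones. We verify the conditions of Definition~\ref{de:two}.

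\smallskip\noindent\emph{Conditions $(i)$ and $(iii)$.}
By Lemma~\ref{le:gap}$(c)$, the large components have total size more than $x/2$. By Lemma~\ref{le:gap}$(a)$, the pair $(K,\emptyset)$ is admissible for every large component $K$. So $|K|\le|X_1|$, which gives $(iii)$.

Some large component $K$ lies outside $X_1$, and the pair $(X_1,K)$ is admissible. Hence $X_2\neq\emptyset$. By the maximality of $|X_1|$ we get $|X_1|+|X_2|>x/2$, and so $|X_3|<x/2$. Each of the three sets thus has at most $x/2$ vertices, and $(i)$ follows from Lemma~\ref{le:gap}$(c)$.

\smallskip\noindent\emph{Condition $(ii)$.}
Let $\{h,i,j\}=\{1,2,3\}$ with $i<j$, and suppose that $S_h$ does not expand into $X_j$. Let $P$ be a smallest nonempty subset of $S_h$ such that $Q=N(P)\cap X_j$ has at most $|P|$ vertices. Then $|P|\le\delta$. By $(i)$, every vertex of $P$ has neighbors in both $X_i$ and $X_j$.

Every nonempty proper subset $P'$ of $P$ has more than $|P'|$ neighbors in $Q$, and $Q\ne\emptyset$. It follows that $|Q|=|P|$ and that Hall's condition holds. So there is a perfect matching between $P$ and $Q$, and $X_j\sm Q$ is feasible by Lemma~\ref{le:shift}.

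Let $T_P$ be the union of the small components seen by some vertex of $P$, and put
\[
Z=X_i\cup T_P,\qquad Y=Z\cup P .
\]
Every component of $Y$ contains a component of $X_i$. Hence $Y$ has at most $r$ components, each with more than $\delta$ vertices. By Lemma~\ref{le:gap}$(b)$,
\begin{equation}\label{eq:sizeY}
|X_i|<|Y|\le|X_i|+|T|+\delta<x/2 .
\end{equation}
Since $P$ has no neighbor in $X_h$ or in $T\sm T_P$, we also have
\begin{equation}\label{eq:nbY}
N[Y]\sm Z\subseteq\Omega\cup Q .
\end{equation}

Let $M=\Omega\sm N[Y]$. By (\ref{eq:nbY}), the symmetric difference of $N(Y)$ and $\Omega$ lies in $P\cup Q\cup M$. If $|M|<|Q|$, it has at most $3\delta$ vertices, and $X$ is of type I by (\ref{eq:sizeY}). So $|M|\geq|Q|$, and (\ref{eq:nbY}) gives
\[
|N[Y]\sm Z|\le|\Omega|-|M|+|Q|\le k+1 .
\]
The set $Z$ is feasible by Lemma~\ref{le:basic}$(a)$, so $Y$ is feasible by Lemma~\ref{le:basic}$(c)$.

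Now consider $X'=(X\sm Q)\cup P$, a set of size $x$. It is the disjoint union of the four feasible sets
\[
Y,\qquad X_j\sm Q,\qquad X_h,\qquad T\sm T_P ,
\]
and there are no edges between different ones among them. So $X'$ is feasible. A component $K$ of $Y$ is light, because $|K|+|N[K]|\le2|K|+n-x\le n$ by (\ref{eq:sizeY}). Every other component of $X'$ is a subset of a component of $X$, and so it is light too. Thus $X'$ is a maximum witness, and $Y$ is a union of large components of $X'$.

If $|Y|>|X_1|$, then $(Y,\emptyset)$ is admissible for $X'$ and is lexicographically better than $(X_1,X_2)$. Otherwise (\ref{eq:sizeY}) forces $i=2$, and so $h=1$. Then $(X_1,Y)$ is admissible for $X'$, and it is better because $|Y|>|X_2|$. Both cases contradict the choice of $X$. This proves $(ii)$.
\qed\end{proof}

\section{Exponential space algorithm for treewidth}\label{sec:exp}
The algorithm tabulates the feasible light connected sets, and then tests a list of candidates for $\Omega$ against the table. Put $\beta=(\varphi\rho)^{2/3}$. Then $\varphi<\beta<1.6625$.

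\begin{lemma}\label{le:table}
All feasible light connected sets, each with a $k$-ordering, can be computed in time $\varphi^{n}2^{o(n)}$.
\end{lemma}
\begin{proof}
A light set $K$ satisfies $2|K|+|N(K)|\le n+1$. By Proposition~\ref{pr:FV} and (\ref{eq:binom}), the light connected sets can be listed within the stated time. We store them in a dictionary and process them in order of increasing size. For $v\in K$, the components of $K\sm\{v\}$ are light and smaller than $K$. So Lemma~\ref{le:basic}$(a)$ and $(b)$ decide the feasibility of $K$, and give a $k$-ordering if there is one, in polynomial time.
\qed\end{proof}

\begin{lemma}\label{le:candidates}
In time $\beta^n2^{o(n)}$ one can list a family of vertex sets that contains $V\sm X$ for every witness $X$ of type I or II.
\end{lemma}
\begin{proof}
\emph{Type I.} The set $Y$ from the definition satisfies
\[
2|Y|+|N(Y)|\le(x+6\delta)+(|\Omega|+3\delta)=n+9\delta .
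\]
We list all sets $Y$ that satisfy this inequality and have at most $r$ components. For each of them, we output all sets that differ from $N(Y)$ in at most $3\delta$ vertices. By Proposition~\ref{pr:FV} and (\ref{eq:binom}), this takes time $\varphi^n2^{o(n)}$.

\smallskip\noindent\emph{Type II.} We go through all triples of integers $0\le y,f,s\le n$ with
\begin{equation}\label{eq:budget}
\varphi^{2y+f}\cdot\rho^{\,n-y-f+s}\le\beta^n .
\end{equation}
For each triple we proceed in two stages.
\begin{enumerate}
\item By Proposition~\ref{pr:FV}, list the sets $A$ with at most $r$ components, $|A|=y$, and $|N(A)|=f$.
\item For each $A$, let $H=G[V\sm N[A]]$. By Lemma~\ref{le:list}, list the expanding sets $B$ of $H$ with at most $r$ components and $|N_H(B)|\le s$. Output $N(A)\cup N(B)$.
\end{enumerate}
The graph $H$ has $n-y-f$ vertices. So, up to a factor $2^{o(n)}$, the time spent on one triple is bounded by the left-hand side of (\ref{eq:budget}).

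Let $X$ be a witness of type II. Put $\omega=|\Omega|$, $x_h=|X_h|$, and $s_h=|S_h|$. Fix $h$, let $i<j$ be the other two indices, and take $A=X_h$ and $B=X_i$. Condition $(i)$ gives $N(A)\cup N(B)=\Omega$ and $N_H(B)=S_h$. Since $X_j\subseteq V(H)\sm N_H[B]$, condition $(ii)$ shows that $B$ is expanding in $H$. Hence $\Omega$ is output provided that the triple $(x_h,\omega-s_h,s_h)$ satisfies (\ref{eq:budget}). As $n=x+\omega$, the left-hand side for this triple is
\[
c_h=\varphi^{\,2x_h+\omega-s_h}\,\rho^{\,x-x_h+2s_h}.
\]

It remains to show that $c_h\le\beta^n$ for some $h$. We have $x_1+x_2+x_3\le x$. By $(i)$, the sets $S_1,S_2,S_3$ are pairwise disjoint, so $s_1+s_2+s_3\le\omega$. Using $\varphi^2>\rho$ and $\rho^2>\varphi$, we obtain
\begin{align*}
c_1c_2c_3&=\varphi^{3\omega}\rho^{3x}\Bigl(\frac{\varphi^2}{\rho}\Bigr)^{x_1+x_2+x_3}\Bigl(\frac{\rho^2}{\varphi}\Bigr)^{s_1+s_2+s_3}\\
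&\le\varphi^{3\omega}\rho^{3x}\Bigl(\frac{\varphi^2}{\rho}\Bigr)^{x}\Bigl(\frac{\rho^2}{\varphi}\Bigr)^{\omega}
=(\varphi\rho)^{2n}=\beta^{3n}.
\end{align*}
So the smallest of the three numbers is at most $\beta^n$.
\qed\end{proof}

We can now prove the main result of the paper.

\begin{theorem}\label{th:exp}
The treewidth of an $n$-vertex graph, together with an optimal tree decomposition, can be computed deterministically in time
\[
(\varphi\rho)^{2n/3}\,2^{\cO(\sqrt n\log^2n)}=\cO(1.6625^n).
\]
\end{theorem}
\begin{proof}
For $k=0,1,\dots,n-1$, we compute the table of Lemma~\ref{le:table} and the family of Lemma~\ref{le:candidates}. We accept $k$ if some set $\Omega$ in the family has $|\Omega|\le k+1$ and all components of $V\sm\Omega$ are in the table. Each such test takes polynomial time.

If $k$ is accepted, then $V\sm\Omega$ is a witness, and so $tw(G)\le k$. If $tw(G)\le k$, then $k$ is accepted by Theorem~\ref{th:structure} and Lemma~\ref{le:candidates}. Hence the least accepted $k$ is $tw(G)$. The stored orderings of the components, followed by $\Omega$ in any order, form a $k$-ordering of $V$. Proposition~\ref{pr:elim} turns it into an optimal tree decomposition.
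\qed\end{proof}

\section{Polynomial space algorithm for treewidth}\label{sec:poly}
With polynomial space we cannot keep the table. As in \cite{BFKKT12,FV12}, we instead test the components of each candidate by Proposition~\ref{pr:four}. The cost of this test depends on the largest component. Theorem~\ref{th:structure} shows that the larger this component is, the smaller is the set needed to describe the candidate.

\begin{lemma}\label{le:tradeoff}
If $tw(G)\le k$, then there are a witness $X$ and a set $Y$ with the following properties, where $\kappa$ is the size of a largest component of $X$:
\begin{itemize}
\item[$(i)$] $\kappa\le(x+1)/2$;
\item[$(ii)$] $Y$ has at most $r$ components and $|Y|\le x-\kappa+4\delta$;
\item[$(iii)$] $N(Y)$ and $\Omega$ differ in at most $3\delta$ vertices.
\end{itemize}
\end{lemma}
\begin{proof}
Take the maximum witness $X$ given by Theorem~\ref{th:structure}. Then $(i)$ holds by Lemma~\ref{le:majority}. If $X$ is of type I, take $Y$ from the definition; by $(i)$, its size is at most $x/2+3\delta\le x-\kappa+4\delta$. If $X$ is of type II, take $Y=X_2\cup X_3$. By Definition~\ref{de:two}, $N(Y)=\Omega$ and $|Y|\le x-|X_1|\le x-\kappa$.
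\qed\end{proof}

\begin{theorem}\label{th:poly}
The treewidth of an $n$-vertex graph, together with an optimal tree decomposition, can be computed deterministically in polynomial space and time $\gamma^n2^{o(n)}=\cO(2.5616^n)$, where $\gamma=(1+\sqrt{17})/2$.
\end{theorem}
\begin{proof}
For each $k$, we go through all integers $0\le x\le n$ and $0\le\kappa\le(x+1)/2$. By Proposition~\ref{pr:FV}, we list the sets $Y$ with at most $r$ components such that
\[
|Y|\le x-\kappa+4\delta\qquad\text{and}\qquad|N(Y)|\le n-x+3\delta .
\]
For each $Y$, we generate the sets $\Omega$ that differ from $N(Y)$ in at most $3\delta$ vertices. We discard $\Omega$ unless $|\Omega|\le k+1$ and all components of $V\sm\Omega$ have at most $\kappa$ vertices. Otherwise we test these components by Proposition~\ref{pr:four}, and accept $k$ if all of them are feasible. Nothing is stored from one candidate to the next, so the space is polynomial.

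If $k$ is accepted, then $V$ is feasible by Lemma~\ref{le:basic}$(a)$ and $(c)$, and we obtain a tree decomposition of width at most $k$ as before. If $tw(G)\le k$, then $k$ is accepted by Lemma~\ref{le:tradeoff}.

Since $\gamma^2=\gamma+4$, we may use (\ref{eq:binom}) with $p=4/\gamma^2$ and $1-p=1/\gamma$. Up to a factor $2^{o(n)}$, the time spent on one pair $(x,\kappa)$ is at most
\[
\Bigl(\frac{\gamma^2}{4}\Bigr)^{x-\kappa}\gamma^{\,n-x}\,4^{\kappa}
=\gamma^n\Bigl(\frac{4}{\gamma}\Bigr)^{2\kappa-x}\le\frac4\gamma\cdot\gamma^n ,
\]
because $\gamma<4$ and $2\kappa-x\le1$. Finally, $\gamma=2.56155\ldots<2.5616$.
\qed\end{proof}

\end{document}
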